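\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ham}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{probl}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Fuzzy spheres and almost commuting matrices]{Fuzzy spheres, real $C^*$-algebras \\ and almost commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove by linear algebra the main theorem of Boersema, Loring and Ruiz, which provides $*$-homomorphisms from $C(S^d,\R)$ to $\prod \M_{m(n)}(\F)/\bigoplus \M_{m(n)}(\F)$ that do not lift. The proof is explicit, and it applies to every $d \geq 4$ over $\R$ and every $d \geq 2$ over $\C$ and $\Ham$. In the real case the obstruction comes down to the strict convexity of $n \mapsto \binom{n+3}{3}$. In an independent final section we prove their reduction theorem for half exact functors without $KK$-theory or Bott periodicity.
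\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Following Boersema, Loring and Ruiz \cite{BLR}, we call a real $C^*$-algebra an $R^*$-\emph{algebra}, and we write $\F$ for one of $\R$, $\C$ and the quaternions $\Ham$. The result they call their main theorem (Theorem~6.7 of \cite{BLR}) asserts that for certain positive integers $d$ there are integers $m(n)$ and a unital $*$-homomorphism
\begin{equation} \label{eq:phi}
\phi \colon C(S^d,\R) \rightarrow \left. \prod_{n=1}^\infty \M_{m(n)}(\F) \right/ \bigoplus_{n=1}^\infty \M_{m(n)}(\F)
\end{equation}
that does not lift to a unital $*$-homomorphism into the product. The condition is $d \equiv 0,4,6,7 \pmod 8$ for $\R$ and $d \equiv 0,2,3,4 \pmod 8$ for $\Ham$. The corresponding condition for $\C$, left implicit there, is that $d$ be even. It follows that five almost commuting real symmetric matrices need not be near commuting ones.

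The proof in \cite{BLR} does not exhibit the matrices. It obtains a $KK$-class from united $K$-theory and the real universal coefficient theorem, converts that class into an extension and then into an asymptotic morphism, and uses real $E$-theory to follow the induced map on $K$-theory. Cerjan and Loring \cite{CL} later gave a construction of five real matrices from a four-dimensional lattice model, with the index computed numerically.

In this paper we will prove the theorem for all $d \geq 4$ when $\F = \R$, and for all $d \geq 2$ when $\F = \C$ or $\Ham$. These ranges contain all of the cases above. In Section~2 we write the matrices as first order differential operators on homogeneous polynomials and find the spectrum of one block matrix formed from them. In Section~3 we finish with a dimension count over $\R$ and the sign of a Pfaffian over $\Ham$. No $K$-theory is used.

Most of the ingredients have appeared before. The use of spin matrices and a signature to obstruct approximation of complex triples is due to Choi \cite{Choi}, after earlier counterexamples of Voiculescu \cite{Voi} and Davidson \cite{Dav}. Hastings and Loring \cite{HL1,HL2} studied the signature for longer tuples, introduced the Pfaffian obstruction, and computed it for complex triples regarded as quaternionic ones. Lemma~\ref{lem:quat} is a condensed form of their argument. The five matrices we use form the fuzzy four-sphere of \cite{GKP} and \cite{CLT}, whose block matrix was considered by Karczmarek and Yeh \cite{KY}. The maps $a$ and $b$ of Section~2, and the rank $2N+n+2$, occur in Valtancoli's construction of instanton projections (Section~5 of \cite{Val}). Our contribution is to observe that this rank, combined with the standard real structure on even symmetric powers, settles the real case, which is the case that needed the machinery of \cite{BLR}.

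A second general result of \cite{BLR}, Theorem~3.10 there, reduces isomorphism questions for functors on $R^*$-algebras to the complex case. In Section~4 we give it a direct proof using a continuous version of the fuzzy two-sphere. The proof of the main theorem does not depend on that section.

Sections~2 and~3 rely on three textbook facts. First, commuting self-adjoint elements $h_1,\dots,h_{d+1}$ of a unital $R^*$-algebra with $\sum h_r^2 = 1$ are the images of the coordinate functions under a unital $*$-homomorphism from $C(S^d,\R)$. (Apply the continuous functional calculus in the complexification.) Second, commuting self-adjoint matrices over $\F$ are conjugate, by a single unitary over $\F$, to real diagonal matrices. Third, a skew-symmetric operator $T$ on an oriented Euclidean space of even dimension has a Pfaffian $\Pf T$, computed from the matrix $(\langle Tf_p,f_q\rangle)$ in any positively oriented orthonormal basis. It is a polynomial in $T$ whose square is $\det T$.

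\section{The Polynomial Picture of Fuzzy Spheres}

In this section we construct the matrices. They will be tested against the following block matrix, known as the Bott matrix or spectral localizer.

\begin{defin}
Let $X$ be a triple or a $5$-tuple of self-adjoint matrices in $\M_N(\C)$. Put $Z = X_2+iX_3$ and, for a $5$-tuple, $W = X_4+iX_5$. In the two cases we define
\[
L(X) = \begin{pmatrix} X_1 & Z \\ Z^* & -X_1 \end{pmatrix},
\qquad
L(X) = \begin{pmatrix}
X_1 & 0 & Z & W \\
0 & X_1 & -W^* & Z^* \\
Z^* & -W & -X_1 & 0 \\
W^* & Z & 0 & -X_1
\end{pmatrix}.
\]
\end{defin}

For a tuple $x$ of real numbers, $L(x)$ has trace zero and square $|x|^2$. So half of its eigenvalues are $|x|$ and half are $-|x|$. In particular $L(X) = \sum \gamma_r \otimes X_r$ for certain self-adjoint unitaries $\gamma_r$, whence $\norm{L(X)} \leq \sum \norm{X_r}$.

\begin{thm} \label{thm:spheres}
For each $n \geq 1$ there is a triple $H$ of complex self-adjoint matrices of size $N = n+1$, and for each even $n \geq 2$ there is a $5$-tuple $H$ of real symmetric matrices of size $N = \binom{n+3}{3}$, such that
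\begin{enumerate}
\item the eigenvalues of $L(H)$ are among $1$, $1+4/n$ and $-1-2/n$;
\item the number of positive eigenvalues, with multiplicity, is $N+1$ for the triple and $2N+n+2$ for the $5$-tuple;
\item $\norm{[H_r,H_s]} = O(1/n)$ and $\norm{\sum H_r^2 - 1} = O(1/n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $P_n$ be the space of complex homogeneous polynomials of degree $n$ in $z_1,\dots,z_\ell$, where $\ell = 2$ for the triple and $\ell = 4$ for the $5$-tuple. Thus $\dim P_n = N$. Declare the monomials orthogonal with $\norm{z^\alpha}^2 = \alpha!$, so that multiplication by $z_p$ is adjoint to $\partial_p = \partial/\partial z_p$. The operators $e_{pq} = z_p\partial_q$ on $P_n$ satisfy
\[
e_{pq}^* = e_{qp}, \qquad \partial_p z_q = e_{qp} + \delta_{pq}, \qquad \sum_p e_{pp} = n .
\]
Let $a \colon P_{n+1} \rightarrow P_n^{\ell}$ be the gradient, $af = (\partial_1 f,\dots,\partial_\ell f)$. Then $a^*a = n+1$, and the $(p,q)$ entry of $aa^*-1$ is $e_{qp}$.

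\emph{The triple.} Define self-adjoint operators on $P_n$ by
\[
H_1 = \tfrac1n (e_{11}-e_{22}), \qquad H_2+iH_3 = \tfrac2n e_{21}.
\]
Comparing entries gives $nL(H) = 2aa^* - (n+2)$. So $nL(H)$ equals $n$ on the range of $a$, which has dimension $N+1$, and equals $-(n+2)$ on the orthogonal complement.

\emph{The $5$-tuple.} Define self-adjoint operators on $P_n$ by
\begin{gather*}
H_1 = \tfrac1n (e_{11}+e_{22}-e_{33}-e_{44}), \\
Z = H_2+iH_3 = \tfrac2n (e_{31}+e_{24}), \qquad W = H_4+iH_5 = \tfrac2n (e_{41}-e_{23}).
\end{gather*}
Put $(w_1,w_2,w_3,w_4) = (z_2,-z_1,z_4,-z_3)$, and define $b \colon P_{n-1} \rightarrow P_n^4$ by $bf = (w_1f,\dots,w_4f)$. Then
\[
b^*b = \sum_p \partial_p z_p = n+3, \qquad a^*b = \sum_p z_pw_p = 0 .
\]
The $(p,q)$ entry of $bb^*$ is $w_pw_q^*$, so
\[
(aa^*-1) + bb^* = \begin{pmatrix}
e_{11}+e_{22} & 0 & e_{31}+e_{24} & e_{41}-e_{23} \\
0 & e_{22}+e_{11} & e_{32}-e_{14} & e_{42}+e_{13} \\
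e_{13}+e_{42} & e_{23}-e_{41} & e_{33}+e_{44} & 0 \\
e_{14}-e_{32} & e_{24}+e_{31} & 0 & e_{44}+e_{33}
\end{pmatrix}.
\]
The right side is $\frac n2 (L(H)+1)$, and therefore
\[
nL(H) = 2aa^* + 2bb^* - (n+2).
\]
The maps $a$ and $b$ are injective with orthogonal ranges. So $nL(H)$ equals $n$ on the range of $a$, equals $n+4$ on the range of $b$, and equals $-(n+2)$ on the orthogonal complement of both. The number of positive eigenvalues is
\[
\dim P_{n+1} + \dim P_{n-1} = \binom{n+4}{3} + \binom{n+2}{3} = 2N+n+2 .
\]

To see that these operators are real, let $J$ be the conjugate linear ring automorphism of $\C[z_1,\dots,z_4]$ with $Jz_p = w_p$. It permutes the normalized monomials up to sign, so it is antiunitary on $P_n$, and $J^2 = (-1)^n$ there. From $Je_{pq}J^{-1} = w_pw_q^*$ we read off that conjugation by $J$ carries $H_1, Z, W$ to $H_1, Z^*, W^*$. Since $J$ is conjugate linear, this says that it commutes with every $H_r$. For even $n$ we have $J^2=1$, so $P_n$ has an orthonormal basis of $J$-fixed vectors. In that basis the $H_r$ are real symmetric matrices.

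\emph{The estimates.} It remains to prove (3). On $P_n$ we have $\sum \partial_p^*\partial_p = n$, so $\norm{\partial_p} \leq \sqrt n$ and $\norm{e_{pq}} \leq n$. Each $nH_r$ is a linear combination of the $e_{pq}$ with coefficients independent of $n$. The identity
\[
[e_{pq},e_{p'q'}] = \delta_{qp'}e_{pq'} - \delta_{pq'}e_{p'q}
\]
therefore gives the first estimate. The second follows from (1), because $\sum H_r^2$ is the average of the diagonal blocks of $L(H)^2$.
\end{proof}

\section{Almost commuting matrices}

We now apply these tuples to the lifting problem and to the following question of Halmos, in the form given in Problem~6.1 of \cite{BLR}.

\begin{probl} \label{prob:halmos}
Fix $\F$ and the length of a tuple. Given $\ve > 0$, is there a $\delta > 0$, independent of $N$, such that any tuple of self-adjoint contractions in $\M_N(\F)$ with commutators of norm at most $\delta$ lies within $\ve$ of a commuting tuple of self-adjoint contractions?
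\end{probl}

The next two lemmas show that the tuples of Theorem~\ref{thm:spheres} are far from all commuting tuples.

\begin{lemma} \label{lem:real}
Let $H$ be the $5$-tuple of Theorem~\ref{thm:spheres}. If $K_1,\dots,K_5$ are commuting self-adjoint matrices in $\M_N(\C)$, then $\sum \norm{H_r-K_r} \geq 1$.
\end{lemma}

\begin{proof}
Diagonalizing the $K_r$ turns $L(K)$ into a direct sum of $N$ matrices $L(x)$ with $x \in \R^5$. Hence $L(K) \leq 0$ on a subspace of $\C^{4N}$ of dimension $2N$. But $L(H) \geq 1$ on a subspace of dimension greater than $2N$. The two subspaces share a unit vector $v$, and
\[
1 \leq \langle L(H-K)v,v \rangle \leq \sum \norm{H_r-K_r}. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:quat}
Let $H$ be the triple of Theorem~\ref{thm:spheres}, regarded in $\M_N(\C) \subset \M_N(\Ham)$. If $K_1,K_2,K_3$ are commuting self-adjoint matrices in $\M_N(\Ham)$, then $\sum \norm{H_r-K_r} \geq 1$.
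\end{lemma}

\begin{proof}
For a self-adjoint triple $X$ in $\M_N(\Ham)$, define a real linear operator on $\Ham^N$ by
\[
T(X)v = X_1vi + X_2vk + X_3vj .
\]
Right multiplications by $i,j,k$ are skew-symmetric isometries that commute with the $X_r$. So $T(X)$ is skew-symmetric and $\norm{T(X)} \leq \sum \norm{X_r}$.

Identify $\Ham^N$ with $\C^{2N}$ by writing $v = u_1+u_2j$, and give it the resulting complex orientation. Right multiplications by $i$, $k$, $j$ send $(u_1,u_2)$ to $(iu_1,-iu_2)$, $(iu_2,iu_1)$, $(-u_2,u_1)$ respectively. Thus $T(X) = iL(X)$ whenever the $X_r$ are complex. Computing in the real basis $f_1,if_1,\dots,f_{2N},if_{2N}$, where the $f_p$ are orthonormal eigenvectors of $L(X)$, we obtain
\begin{equation} \label{eq:pf}
\Pf T(X) = \det L(X) \qquad \text{for complex } X .
\end{equation}

Since $L(H)$ is invertible with $N-1$ negative eigenvalues, $(-1)^N \Pf T(H) < 0$. On the other hand, $K_r = UK_r'U^*$ with $K_r'$ real diagonal and $U$ a quaternionic unitary, so $T(K) = UT(K')U^*$. As a real operator $U$ is orthogonal, and it has positive determinant because it is linear for the complex structure $v \mapsto vi$. Hence $\Pf T(K) = \Pf T(K')$. By \eqref{eq:pf} this is a product of $N$ numbers of the form $\det L(x) = -|x|^2$, so $(-1)^N \Pf T(K) \geq 0$.

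By the intermediate value theorem, $T(H+t(K-H))$ is singular for some $t \in (0,1]$. If $v$ is a unit vector in its kernel, then part (1) of Theorem~\ref{thm:spheres} gives
\[
1 \leq \norm{T(H)v} = t\norm{T(H-K)v} \leq \sum \norm{H_r-K_r}. \qedhere
\]
\end{proof}

The main theorem now follows.

\begin{thm} \label{thm:main}
Suppose that $\F = \R$ and $d \geq 4$, or that $\F \in \{\C,\Ham\}$ and $d \geq 2$. Let $m(n) = \binom{2n+3}{3}$ in the first case and $m(n) = n+1$ in the second. Then there is a unital $*$-homomorphism $\phi$ as in \eqref{eq:phi} that does not lift to any $*$-homomorphism into $\prod_{n=1}^\infty \M_{m(n)}(\F)$.
\end{thm}

\begin{proof}
Let $H^{(n)}$ be the $5$-tuple of Theorem~\ref{thm:spheres} in degree $2n$ if $\F = \R$, and the triple in degree $n$ otherwise. Append zero matrices to make a $(d+1)$-tuple. By part (3) of that theorem, the sequences $(H_r^{(n)})_n$ are bounded, and their classes in the quotient are commuting self-adjoint elements whose squares sum to $1$. Let $\phi$ send the coordinate functions to these classes. A lift would send the coordinate functions to commuting self-adjoint sequences $(K_r^{(n)})_n$ with $\|H_r^{(n)}-K_r^{(n)}\| \rightarrow 0$. This contradicts Lemma~\ref{lem:real} if $\F = \R$, and Lemma~\ref{lem:quat} otherwise.
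\end{proof}

\begin{corol}
Problem~\ref{prob:halmos} has a negative answer for five real matrices, and for three complex or quaternionic matrices.
\end{corol}

\begin{proof}
We have $H_r^2 \leq \sum_s H_s^2 \leq \norm{L(H)}^2$, so the matrices $\frac{n}{n+4}H_r$ are contractions. Their commutators tend to zero. By the two lemmas, the sum of their distances to the members of any commuting self-adjoint tuple is at least $\frac{n}{n+4}$.
\end{proof}

For larger $d$ our maps factor through an equatorial $S^4$ or $S^2$, which is why no congruence on $d$ appears. The congruences in \cite{BLR} come from Theorem~5.1 there, on the $K$-theory of asymptotic morphisms, which we neither use nor reprove. We do not address three or four real matrices.

\section{Reduction to the complex case}

In this section all algebras on which a functor is evaluated are separable, tensor products are maximal and taken over $\R$, and $SA = C_0(\R,A)$. We write $\K_\R$ for the real compact operators. Call a functor from separable $R^*$-algebras to abelian groups \emph{admissible} if it is homotopy invariant, stable and half exact. Our aim is the following result, Theorem~3.10 of \cite{BLR}.

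\begin{thm} \label{thm:reduction}
Let $\mu \colon F \rightarrow G$ be a natural transformation of admissible functors. If $\mu_A$ is an isomorphism whenever $A$ is a complex $C^*$-algebra, then it is an isomorphism for every $A$.
\end{thm}

The proof in \cite{BLR} uses the universal property of real $KK$-theory and Bousfield's theory of acyclic {\it CRT}-modules. The latter can be replaced by the exact sequence relating the real and complex theories and the relation $\eta^3=0$, as in Schick \cite{Sch}. We will use none of these. The antipodal two-sphere plays the role it has in the work of Atiyah \cite{Ati} and Karoubi \cite{Kar} on $K$-theory. The use of the Toeplitz algebra goes back to Cuntz \cite{Cun}, and the passage from an asymptotic morphism to an extension by a cone is a standard device from the $E$-theory of Connes and Higson \cite{CH}.

The one result we quote is the Puppe sequence (Section~21.4 of \cite{Bla}; the mapping cone argument does not involve the scalars). For homotopy invariant, half exact $F$, an extension $0 \rightarrow I \rightarrow E \rightarrow Q \rightarrow 0$ yields an exact sequence
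\begin{equation} \label{eq:puppe}
\cdots \rightarrow F(SI) \rightarrow F(SE) \rightarrow F(SQ) \rightarrow F(I) \rightarrow F(E) \rightarrow F(Q),
\end{equation}
natural in $F$. It follows that $F$ is split exact. In particular $F(A \oplus A) = F(A) \oplus F(A)$, so $F$ is additive on $*$-homomorphisms with orthogonal ranges. Note also that $F(\,\cdot \otimes A)$ is admissible when $F$ is.

\begin{lemma} \label{lem:desusp}
A natural transformation $\mu \colon F \rightarrow G$ of admissible functors that is an isomorphism on all suspensions is an isomorphism.
\end{lemma}

\begin{proof}
Let $\mathcal T \supset \K_\R$ be the $R^*$-algebra generated by the unilateral shift $v$. The range projections of the isometric columns $\binom{v\cos\theta}{\sin\theta}$ and $\binom{\cos\theta}{\sin\theta}$ join both $vv^* \oplus 0$ and $1 \oplus 0$ to $0 \oplus 1$ in $\M_2(\mathcal T) \subset \K_\R \otimes \mathcal T$. By stability, $x \mapsto vv^* \otimes x$ and $x \mapsto 1 \otimes x$ induce the same map $F(A) \rightarrow F(\mathcal T \otimes A)$. By additivity, $x \mapsto (1-vv^*) \otimes x$ induces zero. Since $1-vv^*$ has rank one, $F(\K_\R \otimes A) \rightarrow F(\mathcal T \otimes A)$ is zero. Now \eqref{eq:puppe} identifies $F(A) \cong F(\K_\R \otimes A)$ with the cokernel of
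\[
F(S\mathcal T \otimes A) \rightarrow F(S(\mathcal T/\K_\R) \otimes A).
\]
The same holds for $G$, compatibly with $\mu$.
\end{proof}

Let $D = \{ f \in C(S^2,\C) \mid f(-x) = \overline{f(x)} \}$.

\begin{lemma} \label{lem:inj}
If $F$ is admissible, then the unit of $D$ induces an injection $F(A) \rightarrow F(D \otimes A)$.
\end{lemma}

\begin{proof}
Replacing $F$ by $F(\,\cdot \otimes A)$, we may assume $A = \R$. Put $c(s) = \max(-1,\min(1,s))$ and $g = \sqrt{1-c^2}$. For $t \geq 1$ define norm continuous families of operators on $\ell^2(\Z,\C)$ by
\[
h_t\delta_m = c\left(\tfrac mt\right)\delta_m, \qquad y_t\delta_m = g\left(\tfrac{m+1/2}{t}\right)\delta_{m+1}.
\]
The operators $[h_t,y_t]$, $h_t^2+y_t^*y_t-1$ and $h_t^2+y_ty_t^*-1$ have norm $O(1/t)$. So $h_t$, $\operatorname{Re} y_t$ and $\operatorname{Im} y_t$ asymptotically commute, and their squares asymptotically sum to $1$. The antiunitary involution $J\delta_m = (-1)^m\delta_{-m}$ satisfies $Jh_tJ = -h_t$ and $Jy_tJ = -y_t^*$, so it anticommutes with all three.

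Let $p_+$, $p_-$ and $e$ be the projections onto the coordinates $m>0$, $m<0$ and $m=0$. Our operators lie in $B_\C = \K + \C p_+ + \C p_-$, where $\K$ denotes the compact operators on $\ell^2(\Z,\C)$. The elements of $B_\C$ that commute with $J$ form the $R^*$-algebra
\[
B = \K_\R + \sigma(\C), \qquad \sigma(\lambda) = \lambda p_+ + \overline\lambda p_- ,
\]
a split extension of $\C$ by $\K_\R$. Its unit is $e + \sigma(1)$. Thus the first component of the unit map $F(\R) \rightarrow F(B) = F(\K_\R) \oplus F(\C)$ is the stability isomorphism, and this unit map is injective.

Sending the coordinate functions to the three families defines a unital $*$-homomorphism from $C(S^2,\C)$ to $C_b([1,\infty),B_\C)/C_0([1,\infty),B_\C)$. It intertwines $f \mapsto \overline{f(-\,\cdot\,)}$ with conjugation by $J$, since both are conjugate linear automorphisms that negate the generators. It therefore restricts to
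\[
\Phi \colon D \rightarrow C_b([1,\infty),B)/C_0([1,\infty),B).
\]
Let $E$ consist of the pairs $(f,u) \in D \oplus C_b([1,\infty),B)$ such that $u$ represents $\Phi(f)$. It is a separable unital extension of $D$ by the contractible algebra $C_0([1,\infty),B)$, so $F(E) \rightarrow F(D)$ is injective by half exactness. The unit map $F(\R) \rightarrow F(E)$ is also injective, because $(f,u) \mapsto u(1)$ is a unital $*$-homomorphism from $E$ to $B$. The composition of these two injections is the map in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Call an $R^*$-algebra $E$ \emph{good} if $\mu_{E \otimes A}$ is an isomorphism for all $A$. Complex $C^*$-algebras are good by hypothesis. If $SE$ is good then so is $E$, by Lemma~\ref{lem:desusp} applied to $F(E \otimes \cdot\,)$ and $G(E \otimes \cdot\,)$. If $E$ is an extension of two good algebras, the five lemma and \eqref{eq:puppe} show that $SE$ is good, and hence so is $E$. Restricting functions to the equator, and then to an antipodal pair of points, gives a composition series for $D$ with the complex subquotients $C_0(\R^2,\C)$, $C_0(\R,\C)$ and $\C$. So $D$ is good, and Lemma~\ref{lem:inj} implies that $\mu_A$ is injective for every $A$.

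Let $M = \{ f \in C([0,1],D) \mid f(0) \in \R 1,\ f(1) = 0 \}$, an extension of $\R$ by $SD$. The composition $M \rightarrow \R \rightarrow D$ is null-homotopic, so by Lemma~\ref{lem:inj} the map $F(M \otimes A) \rightarrow F(A)$ vanishes for every $A$. Hence \eqref{eq:puppe} gives an exact sequence
\[
0 \rightarrow F(SA) \rightarrow F(SD \otimes A) \rightarrow F(M \otimes A) \rightarrow 0,
\]
and likewise for $G$. On the middle term $\mu$ is an isomorphism. On the right term it is therefore surjective, and we already know it is injective. So it is an isomorphism on the left term, and Lemma~\ref{lem:desusp} completes the proof.
\end{proof}

\end{document}
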